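\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\S{\mathbb{S}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\g{\mathfrak{g}}
\def\db{\bar\partial}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\proof{\noindent\textbf{Proof. }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Dilation invariant inequalities and\\ the best constants in strong unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We find the best constant $C$ for which $|\Delta u|\le C|x|^{-1}|\nabla u|$ prevents a nonzero complex valued function from vanishing to infinite order at the origin. It is $1/\sqrt2$ in every dimension $n\ge3$, and a larger explicit number, about $0.739$, in the plane. We also construct real valued counterexamples in dimension three, and we characterize the cones in which the property holds for small $C$.
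\end{abstract}

\section{Introduction}

Among the dilation invariant relatives of the Rellich inequality are the estimates
\begin{equation}\label{HR}
\int|x|^{\alpha}|\Delta u|^2dx\ge\delta\int|x|^{\alpha-2}|\nabla u|^2dx .
\end{equation}
Their best constants were computed by Ghoussoub and Moradifam \cite{GM} in the whole space and by Caldiroli and Musina \cite{CM} in cones. For large negative $\alpha$, (\ref{HR}) is a Carleman estimate. It limits the order to which a solution of the dilation invariant differential inequality
\begin{equation}\label{DI}
|\Delta u|\le\frac{C}{|x|}\,|\nabla u|
\end{equation}
can vanish at the origin. Inequality (\ref{DI}) says that $\Delta u=b\cdot\nabla u$ with a drift of critical size $|b|\le C/|x|$. We ask whether the best constant in (\ref{HR}) also gives the best constant in (\ref{DI}). In $\R^n$ the answer is yes for $n\ge3$ and no for $n=2$.

Let $n\ge2$, let $\Sigma\subset\S^{n-1}$ be a domain with smooth, possibly empty, boundary, and let $\mathcal C_\Sigma=\{r\sigma\mid r>0,\ \sigma\in\Sigma\}$. We consider complex valued functions $u$ on $\mathcal C_\Sigma\cap B_1$ that vanish on the lateral boundary and are of class $H^2$ on each set $\mathcal C_\Sigma\cap\{r<|x|<r'\}$ with $0<r<r'<1$. Such a function is \emph{flat} if
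$$\int_{\mathcal C_\Sigma\cap B_r}|u|^2dx=O(r^\tau)\quad\text{as }r\to0,\text{ for every }\tau .$$
We say that (\ref{DI}) has the \emph{strong unique continuation property} (SUCP) in $\mathcal C_\Sigma$ if its only flat solution is $u=0$. When $\Sigma=\S^{n-1}$ we speak of the SUCP in $\R^n$.

The following is known in $\R^n$. Regbaoui \cite{R} proved the SUCP for small $C$, and Grammatico \cite{G} for $C<1/\sqrt2$; both allow an additional term of order zero. Alinhac and Baouendi \cite{AB} disproved it in the plane for every $C>1$. Wolff \cite{W} constructed real valued flat solutions for $n\ge4$ and large $C$, whereas Pan and Wolff \cite{PW} showed that for $n=2$ there are no nonzero real valued ones, whatever $C$ is. To our knowledge the best constant was not known in any dimension, and the real valued problem was open for $n=3$.

To state the results, write the distinct Dirichlet eigenvalues of $-\Delta_\sigma$ on $\Sigma$ as $\mu_j(\mu_j+n-2)$ with $0\le\mu_1<\mu_2<\dots$. We call the $\mu_j$ the \emph{exponents} of $\Sigma$, and we put
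$$G_\Sigma=\limsup_{j\to\infty}\,(\mu_{j+1}-\mu_j).$$
By a \emph{counterexample} we mean a nonzero solution of (\ref{DI}) in $\mathcal C_\Sigma$ that is $C^\infty$ up to the boundary, vanishes on the lateral boundary, and has all its derivatives tending to zero at the origin faster than every power of $|x|$.

\begin{thm}\label{T:cone}
Let $n\ge2$.
\begin{itemize}
\item[\textbf{(i)}] If $C<G_\Sigma/\sqrt2$, then (\ref{DI}) has the SUCP in $\mathcal C_\Sigma$.
\item[\textbf{(ii)}] If $C>G_\Sigma$, then there is a counterexample in $\mathcal C_\Sigma$.
\end{itemize}
\end{thm}

The exponents of $\S^{n-1}$ are the nonnegative integers, so in $\R^n$ Theorem \ref{T:cone} leaves open the range $1/\sqrt2\le C\le1$. Our main results, Theorems \ref{T:main} and \ref{T:plane}, locate the best constant in this range.

\begin{thm}\label{T:main}
Let $n\ge3$. Then (\ref{DI}) has the SUCP in $\R^n$ if and only if $C\le1/\sqrt2$. For every $C>1/\sqrt2$ there is a counterexample $u\in C^\infty(\R^n)$.
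\end{thm}

The same construction settles the real valued problem.

\begin{thm}\label{T:real}
If $n\ge3$ and $C>1$, then there is a real valued counterexample $u\in C^\infty(\R^n)$.
\end{thm}

The plane is exceptional. The Carleman estimates (\ref{HR}) still stop at $1/\sqrt2$, but unique continuation persists beyond this value. Put
$$
\nu(x)=\frac1\pi\int_0^\pi\sqrt{1+x\cos\psi}\;d\psi\,,\qquad
\kappa=\frac{\sqrt2}{\pi}\int_0^{\pi/2}\frac{dt}{\nu(\sin t)}\,.
$$
Then $1/\sqrt2<\kappa<\pi/4$, and numerically $\kappa\approx0.739$.

\begin{thm}\label{T:plane}
Let $n=2$.
\begin{itemize}
\item[\textbf{(i)}] If $C<\kappa$, then (\ref{DI}) has the SUCP in $\R^2$.
\item[\textbf{(ii)}] If $C>\kappa$, then there is a counterexample $u\in C^\infty(\R^2)$.
\end{itemize}
\end{thm}

The number $2\sqrt2\pi\kappa$ is the length of a closed geodesic of a certain metric on $\S^2$. We will see that a solution can raise its order of vanishing only if its gradient, viewed as a family of loops in the projective line $\S^2$, sweeps out the whole sphere.

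We do not decide the single value $C=\kappa$. For real valued functions and $n\ge3$ we only show that the best constant lies in $[1/\sqrt2,1]$.

Suppose that $n\ge3$ and that the periodic billiard trajectories in $\Sigma$ have measure zero, as happens in a spherical cap smaller than a hemisphere. By Ivrii's theorem \cite{I}, the number of eigenvalues below $\mu^2$ is then $a\mu^{n-1}+b\mu^{n-2}+o(\mu^{n-2})$ with $a>0$, and this forces $G_\Sigma=0$. Combining our results with this fact and with \cite{PW} we get the following.

\begin{cor}
Real valued solutions of (\ref{DI}) in $\R^n$, $n\ge2$, have the SUCP for every $C$ if and only if $n=2$. In a cone, the SUCP holds for some $C>0$ if and only if $G_\Sigma>0$. In particular, it fails for every $C>0$ in a circular cone smaller than a half-space of $\R^n$, $n\ge3$.
\end{cor}

\section{Proofs}

We work on the cylinder $\mathcal Z=\R\times\Sigma$, by means of the Emden--Fowler variables $w(s,\sigma)=u(e^s\sigma)$. Inequality (\ref{DI}) becomes
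\begin{equation}\label{DIc}
|Lw|\le C|Dw|,\qquad Lw=w_{ss}+(n-2)w_s+\Delta_\sigma w,\quad Dw=(w_s,\nabla_\sigma w).
\end{equation}
For $\tau>0$ and $\alpha=4-n-2\tau$, Theorem 1.1(ii) of \cite{CM} reads
\begin{equation}\label{Carl}
\|e^{-\tau s}Lw\|_{L^2(\mathcal Z)}\ge d_\tau\|e^{-\tau s}Dw\|_{L^2(\mathcal Z)},\qquad
d_\tau=\min_j\frac{|\tau-\mu_j|\,(\tau+\mu_j+n-2)}{\sqrt{\tau^2+\mu_j(\mu_j+n-2)}},
\end{equation}
for compactly supported $w\in C^2(\overline{\mathcal Z})$ vanishing on $\partial\mathcal Z$.

Our counterexamples replace one separated solution after another by solutions of higher degree. This scheme goes back to Pli\'s \cite{P} and Meshkov \cite{M}, and it is also used in \cite{AB,W}. The difficulty lies at the critical points of $w$, where (\ref{DIc}) forces $Lw=0$. We deal with all of them at once by a fixed point argument.

\subsection{Notation and technical lemmas}

By the Caccioppoli inequality and the $H^2$ estimate, a flat solution satisfies
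\begin{equation}\label{flat}
\|w\|_{H^2((s-1,s)\times\Sigma)}=O(e^{\tau s})\quad\text{as }s\to-\infty,\text{ for every }\tau.
\end{equation}

\begin{lem}\label{L:uniq}
If for some $\varepsilon>0$ there are arbitrarily large $\tau$ with $d_\tau\ge C+\varepsilon/\tau$, then the SUCP holds.
\end{lem}

\proof
Fix $a>0$ and a cut-off $\chi(s)$ equal to $1$ for $s\le-2a$ and to $0$ for $s\ge-a$. By (\ref{flat}) and density, (\ref{Carl}) applies to $\chi w$ and gives
$$(d_\tau-C)\,\|e^{-\tau s}Dw\|_{L^2(\{s<-2a\})}\le Ke^{2a\tau}$$
with $K$ independent of $\tau$. Hence $\|Dw\|_{L^2(\{s<-3a\})}\le K\varepsilon^{-1}\tau e^{-a\tau}$ for arbitrarily large $\tau$. As $a$ is arbitrary, $w$ is constant, and so $w=0$.
\qed

For $\lambda>0$ and $\varphi\in C^\infty(\overline\Sigma)$ vanishing on $\partial\Sigma$, set
$$P_\lambda\varphi=\Delta_\sigma\varphi+\lambda(\lambda+n-2)\varphi,\qquad
g_\lambda(\varphi)=\left(\lambda^2|\varphi|^2+|\nabla_\sigma\varphi|^2\right)^{1/2}.$$
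Thus $L(e^{\lambda s}\varphi)=e^{\lambda s}P_\lambda\varphi$ and $|D(e^{\lambda s}\varphi)|=e^{\lambda s}g_\lambda(\varphi)$. If $Y$ is an eigenfunction with exponent $\mu$, then
\begin{equation}\label{PY}
P_\lambda Y=(\lambda-\mu)(\lambda+\mu+n-2)\,Y .
\end{equation}

The pair $(\lambda,\varphi)$ is \emph{$c$-admissible} if $|P_\lambda\varphi|\le c\,g_\lambda(\varphi)$ everywhere and $g_\lambda(\varphi)>0$ almost everywhere. It is \emph{nondegenerate} if $g_\lambda(\varphi)>0$ on all of $\overline\Sigma$. A \emph{$c$-path} is a continuous, piecewise smooth family $(\lambda_t,\varphi_t)$, $0\le t\le1$, of $c$-admissible pairs with nondegenerate ends, such that one of the following holds:
\begin{itemize}
\item[(a)] all the pairs are nondegenerate;
\item[(b)] $\lambda_t$ stays strictly between two consecutive positive exponents $\mu<\mu'$.
\end{itemize}

\begin{lem}\label{L:path}
Given a $c$-path and $C>c$, there is a solution $w\in C^\infty(\overline{\mathcal Z})$ of (\ref{DIc}), vanishing on $\partial\mathcal Z$, that equals $e^{\lambda_0s}\varphi_0$ for $s\ge0$ and a positive multiple of $e^{\lambda_1s}\varphi_1$ for $s$ near $-\infty$. If the path is real valued, so is $w$.
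\end{lem}

\proof
Reparametrize the path so that it is smooth on $\R$ and constant for $t\le0$ and for $t\ge1$. For small $\delta>0$ put $t=-\delta s$ and
$$\rho(s)=\exp\int_0^s\lambda_{-\delta s'}\,ds',\qquad w_0=\rho\,\varphi_t,\qquad g=g_{\lambda_t}(\varphi_t).$$
Below, the constants $K,K_1,K_2$ do not depend on $\delta$. Differentiating $w_0$ we find
\begin{equation}\label{adiab}
\rho^{-1}|Lw_0|\le c\,g+K\delta,\qquad\big|\rho^{-1}|Dw_0|-g\big|\le K\delta .
\end{equation}
In case (a), $g$ has a positive lower bound, so $w=w_0$ works for small $\delta$. Assume now (b), and fix $\varepsilon>0$ with $\mu+\varepsilon\le\lambda_t\le\mu'-\varepsilon$.

\smallskip\noindent\textbf{Step 1: a right inverse of $L$.}
Put $a_j=\mu_j+n-2$. On the eigenspace of exponent $\mu_j$, the operator $L$ has the fundamental solution
$$
\Gamma_j(s)=\frac{(e^{\mu_js}-e^{-a_js})_+}{\mu_j+a_j}\ \text{ if }\mu_j\le\mu,\qquad
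\Gamma_j(s)=-\frac{\min\{e^{\mu_js},e^{-a_js}\}}{\mu_j+a_j}\ \text{ if }\mu_j\ge\mu',
$$
where the first expression is read as $s_+$ if $\mu_j+a_j=0$. Uniformly in $j$ we have $|\Gamma_j(s)|\le K_1\min\{e^{\mu s},e^{\mu's}\}$, and therefore
$$|\Gamma_j(s-s')|\le K_1e^{-\varepsilon|s-s'|}\rho(s)/\rho(s').$$
For a bounded, compactly supported $h$, let $v=\Gamma h$ be obtained by convolving each eigencomponent of $h$ with $\Gamma_j$. Then $Lv=h$, $v=0$ on $\partial\mathcal Z$, and
$$\rho(s)^{-1}\|v(s)\|_{L^2(\Sigma)}\le K_1\int_\R e^{-\varepsilon|s-s'|}\rho(s')^{-1}\|h(s')\|_{L^2(\Sigma)}\,ds'.$$
Fix $p>n$. The local $W^{2,p}$ estimates and the Sobolev embedding yield
\begin{equation}\label{lin}
\rho^{-1}(|v|+|Dv|)(s,\sigma)\le K_2\sup_{s'\in\R}e^{-\varepsilon|s-s'|/2}\|\rho^{-1}h\|_{L^p((s',s'+1)\times\Sigma)} .
\end{equation}

\noindent\textbf{Step 2: correction near the critical points.}
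Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $M=(c(K+1)+K)/(C-c)$. We solve
\begin{equation}\label{fix}
Lw=\chi\Big(\frac{|Dw|}{M\delta\rho}\Big)\,Lw_0,\qquad w=w_0+v .
\end{equation}
Let $Q=[-1/\delta,0]\times\overline\Sigma$, and let $X$ be the closed convex set of all $v\in C^1(Q)$ with $|v|+|Dv|\le\delta\rho$. In the real case we take only real valued $v$. For $v\in X$ define
$$h_v=\Big(\chi\Big(\frac{|Dw_0+Dv|}{M\delta\rho}\Big)-1\Big)Lw_0\ \text{ on }Q,\qquad h_v=0\ \text{ elsewhere}.$$
By (\ref{adiab}), $h_v$ vanishes outside the set $\{g\le(2M+K+1)\delta\}$, and on this set $\rho^{-1}|h_v|=O(\delta)$. The function $g_{\lambda_t}(\varphi_t)$ is continuous in $(t,\sigma)$ and, for each $t$, positive almost everywhere. By compactness of $[0,1]$, the measure of $\{\sigma\mid g_{\lambda_t}(\varphi_t)\le\eta\}$ tends to $0$ with $\eta$, uniformly in $t$. Hence
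$$\sup_{s'}\|\rho^{-1}h_v\|_{L^p((s',s'+1)\times\Sigma)}=o(\delta)\quad\text{uniformly in }v\in X.$$
By (\ref{lin}), for small $\delta$ we have $|\Gamma h_v|+|D\Gamma h_v|\le\delta\rho$ on all of $\mathcal Z$. So $v\mapsto(\Gamma h_v)|_Q$ maps $X$ into itself. This map is continuous, and it is compact because $W^{2,p}(Q)$ embeds compactly in $C^1(Q)$. Schauder's theorem gives a fixed point, which we extend to $\mathcal Z$ by $v=\Gamma h_v$.

The ends of the path are nondegenerate, so for small $\delta$ the factor $\chi$ in (\ref{fix}) equals $1$ outside $Q$. Thus (\ref{fix}) holds everywhere. Its right-hand side is a smooth function of $(s,\sigma,Dw)$, so $w$ is smooth by elliptic regularity. Where $|Dw|\le M\delta\rho$ we have $Lw=0$. Elsewhere (\ref{adiab}) gives
$$|Lw|\le|Lw_0|\le c|Dw|+(c(K+1)+K)\delta\rho\le C|Dw|.$$

\noindent\textbf{Step 3: the ends.}
Outside $Q$ we have $Lv=0$ and $|Lw_0|\le c|Dw_0|$, and $\rho^{-1}|Dw_0|$ has a positive lower bound there. By (\ref{lin}), $\rho^{-1}(|v|+|Dv|)\to0$ as $|s|\to\infty$. Since $c<C$, we can cut $v$ off on two sufficiently distant unit intervals without violating (\ref{DIc}). A translation in $s$ and a multiplication by a positive constant complete the proof.
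\qed

\begin{lem}\label{L:chain}
Let $(\lambda^k,\varphi^k)$, $k\ge0$, be pairs such that $\lambda^k$ is nondecreasing and tends to $\infty$, and such that each pair is joined to the next one by a $c$-path. Then there is a counterexample for every $C>c$. It is real valued if all the paths are.
\end{lem}

\proof
In Euclidean variables, Lemma \ref{L:path} gives solutions $U_k$ of (\ref{DI}) that equal $|x|^{\lambda^k}\varphi^k$ for $|x|\ge1$ and $b_k|x|^{\lambda^{k+1}}\varphi^{k+1}$ for $|x|\le\varepsilon_k$, where $b_k>0$ and $0<\varepsilon_k<1$. There are constants $M_k$ with $|\nabla^jU_k(x)|\le M_k|x|^{\lambda^k-j}$ for $|x|\le1$ and $j\le k$.

Start from $a_0=1$. Given $a_k$, choose $r_k>0$ with $a_kM_kr_k\le1$ and, if $k\ge1$, with $r_k\le\varepsilon_{k-1}r_{k-1}/2$. Then put $a_{k+1}=a_kb_kr_k^{\lambda^k-\lambda^{k+1}}$. Define
$$u(x)=a_kr_k^{\lambda^k}U_k(x/r_k)\quad\text{for }r_{k+1}\le|x|\le r_k,$$
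using the formula with $k=0$ also for $|x|\ge r_0$. The pieces fit together smoothly, and (\ref{DI}) holds by dilation invariance. On the $k$-th annulus, $|\nabla^ju|\le|x|^{\lambda^k-1-j}$ for $j\le k$.
\qed

\subsection{Proof of Theorem \ref{T:cone}}

\textbf{Proof of (i).}
Choose a finite $G$ with $\sqrt2C<G<G_\Sigma$. There are arbitrarily large $\tau$ at distance at least $G/2$ from all the exponents. The factor multiplying $|\tau-\mu_j|$ in (\ref{Carl}) is always at least $1$. It tends to $\sqrt2$ as $\tau\to\infty$, uniformly for $|\tau-\mu_j|\le G$. So $\liminf d_\tau\ge G/\sqrt2>C$ along these $\tau$, and Lemma \ref{L:uniq} applies.

\medskip\noindent\textbf{Proof of (ii).}
Fix $G_\Sigma<c'<c<C$. Let $Y_j$ be a real eigenfunction with exponent $\mu_j$, and let $m_j=(\mu_j+\mu_{j+1})/2$. For all large $j$,
\begin{equation}\label{gap}
|\lambda-\mu_j|\,(\lambda+\mu_j+n-2)\le c'\lambda\quad\text{if }m_{j-1}\le\lambda\le m_j .
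\end{equation}

We first perturb $Y_j$ so as to make it nondegenerate. The compact set $Z=\{Y_j=0,\ \nabla_\sigma Y_j=0\}\subset\overline\Sigma$ has measure zero, since $Y_j$ is analytic in $\Sigma$. Take a smooth $V_0\ge0$ that vanishes near $Z$ and is positive outside a set of small measure. The first Dirichlet eigenvalue of $-\Delta_\sigma+tV_0$ is continuous in $t\ge0$. As $t\to\infty$ it tends to the infimum of the Rayleigh quotient over functions supported in $\{V_0=0\}$, which is as large as we please by the Sobolev inequality. Hence for some $V=tV_0$ this eigenvalue equals $\mu_j(\mu_j+n-2)$. Let $\psi_j>0$ be the corresponding eigenfunction. By Hopf's lemma, $g_\lambda(\psi_j)>0$ on $\overline\Sigma$.

The function $\varphi=Y_j+i\eta\psi_j$, with $\eta\ge0$, satisfies
$$P_\lambda\varphi=(\lambda-\mu_j)(\lambda+\mu_j+n-2)\varphi+i\eta V\psi_j,\qquad
g_\lambda(\varphi)^2=g_\lambda(Y_j)^2+\eta^2g_\lambda(\psi_j)^2 ,$$
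and $g_\lambda(Y_j)$ has a positive lower bound on the support of $V$. By (\ref{gap}) there is $\eta_j>0$ such that $(\lambda,\varphi)$ is $c$-admissible for $0\le\eta\le\eta_j$ and $m_{j-1}\le\lambda\le m_j$. It is nondegenerate when $\eta>0$. Put $\varphi^j=Y_j+i\eta_j\psi_j$.

Increasing $\lambda$ gives a $c$-path of type (a) from $(m_{j-1},\varphi^j)$ to $(m_j,\varphi^j)$. Next, keeping $\lambda=m_j$, we move along
$$\varphi^j\ \to\ Y_j\ \to\ iY_{j+1}\ \to\ Y_{j+1}\ \to\ \varphi^{j+1}.$$
On the first and last legs we vary $\eta$, and on the third we rotate the phase. On the second leg we use $\varphi=Y_j\cos t+iY_{j+1}\sin t$. Applying (\ref{PY}) and (\ref{gap}) to its real and imaginary parts, we get $|P_\lambda\varphi|\le c'\lambda|\varphi|$. So this is a $c$-path of type (b), and Lemma \ref{L:chain} concludes the proof.
\qed

\subsection{Proof of Theorems \ref{T:main} and \ref{T:real}}

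\textbf{Uniqueness for $C\le1/\sqrt2$.}
Take $\tau=k+\frac12$ with $k$ a large integer. In (\ref{Carl}), the exponents $\mu$ with $|\tau-\mu|\ge\frac32$ give terms not smaller than $\frac32$. For $\mu=k$ and $\mu=k+1$ we have
$$(\tau+\mu+n-2)^2=2\big(\tau^2+\mu(\mu+n-2)\big)+2(n-2)\tau+(n-2)^2-\tfrac14 .$$
Since $n\ge3$, it follows that $d_\tau\ge1/\sqrt2+\varepsilon/\tau$ for some $\varepsilon>0$ depending only on $n$. Lemma \ref{L:uniq} applies.

\medskip\noindent\textbf{The complex counterexample.}
Fix $1/\sqrt2<c<C$, and let $E_k$ be the space of spherical harmonics of degree $k$. By (\ref{PY}), for large $k$ every pair $(\lambda,Y)$ with $Y\in E_k\setminus\{0\}$ and $|\lambda-k|\le\frac14$ is $c$-admissible.

On the real elements of $E_k$, the evaluation map $(Y,\sigma)\mapsto Y(\sigma)$ is a submersion. By Sard's theorem there is a real $Y_k\in E_k$ having $0$ as a regular value. The pairs $(\lambda,Y_k)$ are then nondegenerate, and they give a $c$-path of type (a) from $(k-\frac14,Y_k)$ to $(k+\frac14,Y_k)$.

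Put $z=x_1+ix_2$, so that $z^k\in E_k$ and $z^kx_3\in E_{k+1}$. We continue along
$$
\begin{aligned}
(k+\tfrac14,Y_k)&\to(k+\tfrac14,z^k)\to(k+\tfrac12,z^k)\to(k+\tfrac12,iz^kx_3)\\
&\to(k+\tfrac34,iz^kx_3)\to(k+\tfrac34,Y_{k+1}).
\end{aligned}
$$
The first and last legs run in the connected sets $E_k\setminus\{0\}$ and $E_{k+1}\setminus\{0\}$. On the other three we use
$$\varphi=z^k(a+ibx_3),\qquad(a,b)\in\R^2\setminus\{0\},$$
where $|\lambda-k|\le\frac12$ if $a\ne0$, and $|\lambda-k-1|\le\frac12$ if $b\ne0$. By (\ref{PY}), the operator $P_\lambda$ multiplies $a$ and $b$ by real factors of modulus at most $k+n$. Hence
\begin{equation}\label{key}
|P_\lambda\varphi|\le(k+n)|\varphi| .
\end{equation}
The rotation field $R=x_1\partial_2-x_2\partial_1$ has length at most $1$ on the sphere, and $R\varphi=ik\varphi$. Therefore $g_\lambda(\varphi)^2\ge(\lambda^2+k^2)|\varphi|^2\ge2k^2|\varphi|^2$. For large $k$ we have thus obtained a $c$-path of type (b), and Lemma \ref{L:chain} gives the counterexample.

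\medskip\noindent\textbf{The real counterexample.}
Fix $1<c<C$ and use the same paths, with $\varphi$ replaced by $\re\varphi$. The first and last legs can be taken among the real elements of $E_k\setminus\{0\}$ and $E_{k+1}\setminus\{0\}$, which form connected sets. By (\ref{key}) we have $|P_\lambda\re\varphi|\le(k+n)|\varphi|$. Since $R(\re\varphi)=-k\im\varphi$,
$$g_\lambda(\re\varphi)^2\ge\lambda^2(\re\varphi)^2+k^2(\im\varphi)^2\ge k^2|\varphi|^2 .$$
So for large $k$ these are real $c$-paths, and Lemma \ref{L:chain} applies again.
\qed

\subsection{Notation and lemmas for the planar case}

Let $\T=\R/2\pi\Z$. On $\C^2$ we consider the norm
$$N(a,b)=\frac1{2\pi}\int_\T|a+be^{i\psi}|\,d\psi .$$
It is of class $C^1$ away from the origin, it is symmetric, and it depends only on $|a|$ and $|b|$. In particular it is nondecreasing in $|a|$ and in $|b|$.

We identify the complex line $[\Psi]$ through $\Psi\in\C^2\setminus\{0\}$ with the point of $\S^2$ of height $h=(|\Psi_1|^2-|\Psi_2|^2)/|\Psi|^2$ and longitude $\arg(\Psi_1/\Psi_2)$. Then
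$$\frac{|\Psi|}{N(\Psi)}=W(h):=\frac1{\nu(\sqrt{1-h^2})}\,.$$
By concavity of the square root, $\nu$ decreases on $[0,1]$, from $1$ to $2\sqrt2/\pi$. So $W$ is even, decreasing in $|h|$, and
$$1\le W\le W_0:=\frac{\pi}{2\sqrt2}\,.$$

Let $\g$ be $W^2$ times the round metric of $\S^2$. A vector $V\in\C^2$ based at $\Psi$ projects to a tangent vector of $\g$-length
\begin{equation}\label{len}
|V|_\Psi=\frac{2\,|\Psi_1V_2-\Psi_2V_1|}{|\Psi|\,N(\Psi)}\,.
\end{equation}
The antipodal map is an isometry of $\g$. The total $\g$-area $S$ and the $\g$-length $\ell_*$ of a great circle through the poles satisfy
$$4\pi\le S\le4\pi W_0^2,\qquad\ell_*=\int_0^{2\pi}W(\sin t)\,dt=2\sqrt2\,\pi\kappa,\qquad2\pi\le\ell_*\le2\pi W_0 .$$

Put $q(h)=\frac{2\pi}{S}\int_{-1}^hW^2$, and define on $\C^2\setminus\{0\}$ the one-form
$$\Theta=q(h)\,d\arg\Psi_1+(1-q(h))\,d\arg\Psi_2 .$$
It is of class $C^1$, because $q(-1)=0$, $q(1)=1$ and $W$ is smooth near $h=\pm1$. Its differential is $2\pi/S$ times the pull-back of the area form of $\g$. Multiplying $\Psi$ by a nonvanishing scalar function $f$ adds $d\arg f$ to $\Theta$. The \emph{action} of a loop $\Psi:\T\to\C^2\setminus\{0\}$ is
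$$\A(\Psi)=\frac1{2\pi}\int_\Psi\Theta .$$
This is the symplectic action familiar from Floer theory. The next lemma is an isoperimetric inequality for it, based on the classical device of comparing a curve with its antipodal image.

\begin{lem}\label{L:iso}
If $\Psi:\T\to\C^2\setminus\{0\}$ is absolutely continuous and $\ell$ is the $\g$-length of $[\Psi]$, then $\ell\ge2\ell_*\dist(\A(\Psi),\Z)$.
\end{lem}

\proof
We first show that antipodal points are at $\g$-distance at least $\ell_*/2$. A path from $Q$ to $-Q$ meets the equator at some point $P$. Replacing its first part by the antipodal image of that part, we obtain a path of the same length from $P$ to $-P$. At round distance $t$ from $P$ one has $|h|\le\sin t$. So the length is at least $\int_0^\pi W(\sin t)\,dt=\ell_*/2$.

By approximation in $W^{1,1}$ we may assume that $[\Psi]$ is a smooth curve with finitely many self-crossings. The action modulo $\Z$ depends only on $[\Psi]$, and it is additive when the loop is split at a crossing. So it suffices to treat a piecewise smooth Jordan curve $\gamma$. Let $U$ be a side of $\gamma$ of $\g$-area $\frac12(1-x)S$ with $0\le x\le1$. By Stokes' theorem $\dist(\A,\Z)=\frac12(1-x)$, and we must prove that $\ell\ge(1-x)\ell_*$.

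\smallskip\noindent\textbf{Case $x\ge1/2$.}
The two sides of $\gamma$ have round areas at least $2\pi(1\mp x)W_0^{-2}$. On the round sphere, the square of the length of $\gamma$ is at least the product of these areas. Since $W_0^3<\sqrt3$,
$$\ell\ge2\pi W_0^{-2}\sqrt{1-x^2}\ge2\pi W_0^{-2}\sqrt3\,(1-x)\ge(1-x)\ell_* .$$

\noindent\textbf{Case $x<1/2$.}
Let $d$ be the round distance between $\gamma$ and $-\gamma$. We claim that $d\le2W_0^3x$. If $d>0$, the two curves bound disjoint discs that are exchanged by the antipodal map. These discs have $\g$-area less than $S/2$, so they are $U$ and $-U$. The round $d/2$-neighbourhood of $U$ is disjoint from its antipodal image, so its round area is at most $2\pi$. Among sets of given area, caps have the smallest neighbourhoods (L\'evy's inequality, see \cite{BZ}). Hence the round area of $U$ is at most $2\pi(1-\sin\frac d2)$. The complement of $U\cup(-U)$ has $\g$-area $xS$, and therefore
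$$4\pi\sin\tfrac d2\le xS\le4\pi W_0^2x .$$
Now $W_0^2x<1/\sqrt2$, and $\arcsin y\le W_0y$ on $[0,1/\sqrt2]$ by convexity. The claim follows.

Take $P,Q\in\gamma$ with $P$ at round distance $d$ from $-Q$. Their $\g$-distance is at least $\ell_*/2-W_0d$. Since $4W_0^4=\pi^4/16<2\pi\le\ell_*$, we conclude that
$$\ell\ge\ell_*-4W_0^4x\ge(1-x)\ell_* .$$
\qed

Write $\zeta=s+i\theta$ and $\db=\frac12(\partial_s+i\partial_\theta)$. For an open interval $I$, let $\mathcal S(I)$ be the set of all $\Psi\in W^{1,4}_{\rm loc}(I\times\T;\C^2)$, not identically zero, with $2|\db\Psi|\le|\Psi|$.

Such a $\Psi$ solves $\db\Psi=B\Psi$ with a bounded matrix $B$. By the Carleman similarity principle \cite[Theorem 2.2]{FHS}, it is locally the product of an invertible $W^{1,4}$ matrix and a holomorphic vector. Hence its zeros are isolated, and near a zero $\zeta_0$ we have
\begin{equation}\label{zero}
\Psi=(\zeta-\zeta_0)^j\,\widetilde\Psi,\qquad j\ge1,\quad\widetilde\Psi\in W^{1,4},\quad\widetilde\Psi(\zeta_0)\ne0 .
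\end{equation}
Using the norm and scalar product of $L^2(\T;\C^2)$, we put
$$\F_\Psi(s)=\frac{\langle-i\Psi_\theta,\Psi\rangle}{\|\Psi\|^2},\qquad\A_\Psi(s)=\A(\Psi(s,\cdot)).$$
Multiplying $\Psi$ by $ce^{-k\zeta}$, with $c>0$ and $k\in\Z$, preserves $\mathcal S(I)$ and subtracts $k$ from both functions. Part (i) of the next lemma is the logarithmic convexity argument of Agmon and Nirenberg \cite{AN}.

\begin{lem}\label{L:mono}
Let $\Psi\in\mathcal S(I)$.
\begin{itemize}
\item[\textbf{(i)}] $\F_\Psi$ is locally absolutely continuous, $\F_\Psi'\ge-1$, and $|(\log\|\Psi\|)'-\F_\Psi|\le1$.
\item[\textbf{(ii)}] In the sense of distributions,
\begin{equation}\label{dA}
\A_\Psi'\ge\frac1S\int_\T\left(|\Psi_\theta|_\Psi^2-|2\db\Psi|_\Psi\,|\Psi_\theta|_\Psi\right)d\theta\ge-1 .
\end{equation}
The right-continuous representative of $\A_\Psi$, which we use from now on, is continuous at every $s$ for which $\Psi(s,\cdot)$ has no zero.
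\end{itemize}
\end{lem}

\proof
We have $\Psi_s=-i\Psi_\theta+2\db\Psi$, which gives the last assertion of (i). With $V=-i\Psi_\theta-\F_\Psi\Psi$, which is orthogonal to $\Psi$, we get
$$\|\Psi\|^2\F_\Psi'=2\re\langle V,\Psi_s\rangle\ge2\|V\|^2-2\|V\|\|\Psi\|\ge-\|\Psi\|^2 .$$

By (\ref{zero}), $\gamma=[\Psi]$ extends to a $W^{1,4}_{\rm loc}$ map into $\S^2$. Let $J$ be the complex structure of the projective line. By Stokes' theorem, $\A_\Psi'$ is the sum of the function $S^{-1}\int_\T\g(J\gamma_s,\gamma_\theta)\,d\theta$ and of a point mass $j$ at $\re\zeta_0$ for each zero (\ref{zero}). The vector $e=\gamma_s+J\gamma_\theta$ is the projection of $2\db\Psi$, and $J\gamma_s=\gamma_\theta+Je$. This proves the first inequality in (\ref{dA}) and the continuity statement. Finally $|2\db\Psi|_\Psi\le2W_0$ by (\ref{len}), so the middle term of (\ref{dA}) is at least $-2\pi W_0^2/S\ge-1$.
\qed

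\begin{lem}\label{L:comp}
Let $\Psi^k\in\mathcal S(I)$ and assume that the functions $\F_{\Psi^k}$ are uniformly bounded. After multiplying by positive constants and passing to a subsequence, $\Psi^k$ converges to some $\Psi\in\mathcal S(I)$, locally uniformly and weakly in $W^{1,4}_{\rm loc}$. Moreover $\A_{\Psi^k}\to\A_\Psi$ outside a discrete set, and $\A_{\Psi^k}(s)$ is bounded for each $s\in I$.
\end{lem}

\proof
Normalize $\|\Psi^k(s_0,\cdot)\|=1$ for some $s_0\in I$. By Lemma \ref{L:mono}(i) the sequence is bounded in $L^2_{\rm loc}$. By the interior estimates for $\db$ it is bounded in $W^{1,4}_{\rm loc}$. So a subsequence converges as stated, and the limit is nonzero and satisfies $2|\db\Psi|\le|\Psi|$.

The integrand of the action is linear in $\Psi_\theta$. Hence $\A_{\Psi^k}\to\A_\Psi$ in the sense of distributions near every $s$ for which $\Psi(s,\cdot)$ has no zero. Since $\A_{\Psi^k}(s)+s$ is nondecreasing and $\A_\Psi$ is continuous at such points, the convergence there is pointwise. Boundedness at the remaining points follows from the same monotonicity.
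\qed

\subsection{Proof of Theorem \ref{T:plane}}

\textbf{Proof of (i).}
Let $w$ be a nonzero flat solution of (\ref{DIc}) on $(-\infty,0)\times\T$, with $C<\kappa$. Then $w\in W^{2,4}_{\rm loc}$ by elliptic regularity. With $\partial=\frac12(\partial_s-i\partial_\theta)$, put $\Phi=(\partial w,\partial\overline w)$ and $f=\frac14Lw$. Since $|Dw|^2=2|\Phi|^2$,
\begin{equation}\label{sys}
\db\Phi=(f,\overline f),\qquad|f|\le\tfrac{\sqrt2}{4}\,C\,|\Phi| .
\end{equation}
As $C<1$, we have $\Phi\in\mathcal S((-\infty,0))$. Write $\F=\F_\Phi$ and $\A=\A_\Phi$. By (\ref{flat}) and Lemma \ref{L:mono}(i), $\F$ is unbounded above as $s\to-\infty$.

\smallskip\noindent\textbf{Step 1: the action crosses large half-integers.}
Lemma \ref{L:comp} and an argument by contradiction give an integer $K_0\ge1$ such that, for all $k\in\Z$ and $s<-1$,
\begin{equation}\label{FA}
|\F-k|\le2\ \text{ on }(s-1,s+1)\quad\Longrightarrow\quad|\A(s)-k|\le K_0 .
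\end{equation}
Put $K=2K_0+2$. For a large integer $k$, let $a$ be the largest $s\le-1$ with $\F(s)=k+K$, and let $b$ be the smallest $s>a$ with $\F(s)=k$. Then $b<-1$ and $k\le\F\le k+K$ on $[a,b]$. Since $\F'\ge-1$, we also have $b-a\ge K$ and
$$\F\ge k+K-2\ \text{ on }[a,a+2],\qquad\F\le k+2\ \text{ on }[b-2,b].$$
Let $m=k+K_0$. By (\ref{FA}), $\A(a+1)\ge m+2$ and $\A(b-1)\le m$. Define
$$s_k=\sup\{s\in[a+1,b-1]\mid\A(s)\ge m+\tfrac12\}.$$
As $\A(s)+s$ is nondecreasing, $\A(s_k+s)\ge m+\frac12-s$ for $0<s<-s_k$. In particular $s_k+\frac12\le b-1$. Therefore the functions
$$\Psi^k(\zeta)=e^{-m\zeta}\,\Phi(\zeta+s_k)$$
satisfy $|\F_{\Psi^k}|\le K$ and $\frac12-s\le\A_{\Psi^k}(s)\le\frac12$ on $I=(0,\frac12)$. Normalize them and pass to a limit $\Psi\in\mathcal S(I)$ as in Lemma \ref{L:comp}, with $k\to\infty$. Then
\begin{equation}\label{cross}
\tfrac12-s\le\A_\Psi(s)\le\tfrac12\quad\text{on }I .
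\end{equation}

\noindent\textbf{Step 2: the limit satisfies a better inequality.}
By (\ref{sys}), $\db\Psi^k=e^{-im\theta}(f_k,\overline{f_k})$ with $|f_k|\le\frac{\sqrt2}4C|\Psi^k|$. Hence, for $(p_1,p_2)\in\C^2$,
$$\re\big(p_1\db\Psi^k_1+p_2\db\Psi^k_2\big)\le\tfrac{\sqrt2}4\,C\,|\Psi^k|\,\big|p_1e^{-im\theta}+\overline{p_2}e^{im\theta}\big| .$$
As $m\to\infty$, the last factor converges weakly to the constant $N(p_1,p_2)$. Using a countable dense set of vectors $(p_1,p_2)$, we find that almost everywhere
$$|p_1\db\Psi_1+p_2\db\Psi_2|\le\tfrac{\sqrt2}4\,C\,|\Psi|\,N(p_1,p_2)\quad\text{for all }(p_1,p_2)\in\C^2 .$$
The choice $(p_1,p_2)=(\Psi_2,-\Psi_1)$ and (\ref{len}) give $|2\db\Psi|_\Psi\le\sqrt2\,C$.

\smallskip\noindent\textbf{Step 3: conclusion.}
Let $\ell(s)$ be the $\g$-length of the loop $[\Psi(s,\cdot)]$. By (\ref{dA}), Step 2 and the Cauchy--Schwarz inequality,
$$\A_\Psi'\ge\frac{\ell}{S}\Big(\frac{\ell}{2\pi}-\sqrt2\,C\Big).$$
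By Lemma \ref{L:iso} and (\ref{cross}), $\ell(s)\ge(1-2s)\ell_*=2\pi\sqrt2\,\kappa\,(1-2s)$ for almost every $s\in I$. Since $C<\kappa$, the function $\A_\Psi$ is strictly increasing near $s=0$. This contradicts (\ref{cross}), which says that $\A_\Psi(0+)=\frac12$ and $\A_\Psi\le\frac12$.

\medskip\noindent\textbf{Proof of (ii).}
Fix $\kappa<c<C$. Denote by
$$N^*(F)=\sup_{p\ne0}\frac{|p_1F_1+p_2F_2|}{N(p)}$$
the norm dual to $N$. It too is symmetric and depends only on $|F_1|$ and $|F_2|$.

\smallskip\noindent\textbf{Step 1: a sweepout by short loops.}
Fix a point $P$ on the equator of $\S^2$. For $0\le t\le1$ let $\gamma_t$ be the circle of centre $P$ and round radius $\pi t$. With $r=\sin\pi t$, its $\g$-length is $r\int_0^{2\pi}W(r\sin\vartheta)\,d\vartheta$. Since $r(1\pm h)\le1\pm rh$ and
$$\frac1{W(h)}=N\Big(\sqrt{\tfrac{1+h}2},\sqrt{\tfrac{1-h}2}\Big),$$
the monotonicity of $N$ gives $\sqrt r\,W(rh)\le W(h)$. So every $\gamma_t$ has length at most $\ell_*$. Reparametrize $\gamma_t$ by
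$$\theta=2\pi\int_0^\vartheta W(r\sin\vartheta')\,d\vartheta'\Big/\int_0^{2\pi}W(r\sin\vartheta')\,d\vartheta' .$$
Then $t\mapsto\gamma_t$ is continuous with values in $C^1(\T;\S^2)$, and the $\g$-speed of $\gamma_t$ is constant and at most $\ell_*/2\pi=\sqrt2\kappa$.

\smallskip\noindent\textbf{Step 2: lifting.}
We construct a smooth family $(\beta_t,\Psi^t)$, with $\beta_t\in\R$ and $\Psi^t:\T\to\C^2\setminus\{0\}$, such that
\begin{equation}\label{lift}
N^*(F^t)<\tfrac{\sqrt2}4\,c\,|\Psi^t|,\qquad\text{where }F^t=\tfrac12\big(\beta_t\Psi^t+i\Psi^t_\theta\big),
\end{equation}
and such that $F^0=F^1=0$, $\beta_0=0$ and $\beta_1\in\Z\setminus\{0\}$.

By homotopy lifting there is a continuous family of $C^1$ loops $\Psi^t$ with $[\Psi^t]=\gamma_t$ and $N(\Psi^t)=1$, and with $\Psi^0$ constant. We drop the index $t$ for a moment. Let $p(V)=p_1V_1+p_2V_2$ be the complex linear functional whose real part is the differential of $N$ at $\Psi(\theta)$. Then
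$$p(\Psi)=1,\qquad N^*(p_1,p_2)=1,\qquad p(\Psi_\theta)=i\,a(\theta)\ \text{ with }a\text{ real}.$$
Let $\beta$ be the mean value of $a$. After multiplying $\Psi$ by $\exp\big(i\int_0^\theta(\beta-a)\big)$, we may assume that $a\equiv\beta$. Then $p(F)=0$, that is, $F=\xi\,(p_2,-p_1)$ for some $\xi\in\C$. Here $\xi=\Psi_2F_1-\Psi_1F_2$, because $p(\Psi)=1$. By (\ref{len}),
$$N^*(F)=|\xi|=\tfrac12|\Psi_2\Psi_{1,\theta}-\Psi_1\Psi_{2,\theta}|=\tfrac14|\Psi|\,|\Psi_\theta|_\Psi\le\tfrac{\sqrt2}4\,\kappa\,|\Psi| .$$
This proves (\ref{lift}).

At $t=0$ and $t=1$ the loop $\gamma_t$ is constant, so $F^t=0$. Thus $\Psi^t(\theta)=e^{i\beta_t\theta}\Psi^t(0)$ and $\beta_t\in\Z$ at these two values, and $\beta_0=0$. If $\beta_1$ were zero, the family $\Psi^t$ would define a continuous section of the Hopf fibration over $\S^2$, which does not exist. Finally, (\ref{lift}) is an open condition in $\R\times C^1$. So we can make the family smooth in $(t,\theta)$ without changing its ends.

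\smallskip\noindent\textbf{Step 3: adding fast oscillations.}
Fix $(t,\theta)$. The real linear functional
$$p_1e^{-i\psi}+\overline{p_2}e^{i\psi}\ \mapsto\ \re(p_1F_1+p_2F_2)$$
has norm $N^*(F)$ on a subspace of $L^1(\T,d\psi/2\pi)$. By the Hahn--Banach theorem there is $f\in L^\infty(\T)$ with $\|f\|_\infty=N^*(F)$ whose Fourier coefficients of order $1$ and $-1$ are $F_1$ and $\overline{F_2}$. Taking a Fej\'er mean of $f$ and restoring these two coefficients, we obtain a trigonometric polynomial satisfying
\begin{equation}\label{poly}
f=F_1e^{i\psi}+\overline{F_2}e^{-i\psi}+\sum_{l\ne\pm1}f_le^{il\psi},\qquad\max_\psi|f|<\tfrac{\sqrt2}4\,c\,|\Psi| .
\end{equation}
The same coefficients $f_l$ work for nearby $(t,\theta)$, and near $t=0$ and $t=1$ we can take $f_l=0$. By convexity and a partition of unity, (\ref{poly}) holds for all $(t,\theta)$, with finitely many smooth functions $f_l(t,\theta)$ that vanish at $t=0$ and $t=1$.

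For a large integer $k$ put $\lambda_t=k+\beta_t$ and
$$\varphi_t(\theta)=e^{ik\theta}\Psi^t_1+e^{-ik\theta}\overline{\Psi^t_2}+\frac4k\sum_{l\ne\pm1}\frac{f_l(t,\theta)}{1-l^2}\,e^{ilk\theta}.$$
A direct computation gives, uniformly in $(t,\theta)$,
$$P_{\lambda_t}\varphi_t=\varphi_t''+\lambda_t^2\varphi_t=4k\,f(t,\theta,k\theta)+O(1),\qquad g_{\lambda_t}(\varphi_t)=\sqrt2\,k\,|\Psi^t|+O(1).$$
By (\ref{poly}) and compactness, for all large $k$ this is a $c$-path of type (a). It joins a nonzero spherical harmonic of degree $k$ to one of degree $k+\beta_1$, and it can be run in either direction.

On the circle, all pairs $(k,Y)$ with $k\ge1$ and $Y\in E_k\setminus\{0\}$ are nondegenerate and $c$-admissible, and they form a connected set. So for all large $k$ the pair $(k,e^{ik\theta})$ is joined by a $c$-path to $(k',e^{ik'\theta})$, where $k'=k+|\beta_1|>k$. Lemma \ref{L:chain} gives the counterexample.
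\qed

\end{document}
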